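\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\begin{document}

\title{The One Point Theorem:\\ A Polygonal Table With No Periodic Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fagnano found a periodic billiard path in every acute triangle in 1775, and in 1927 Birkhoff \cite{B} found infinitely many in every smooth strictly convex table. In 1986 Masur \cite{M} showed that they exist in all rational polygons. Schwartz \cite{S2} then handled obtuse triangles up to 100 degrees, and in 2018 Tokarsky, Garber, Marinov and Moore \cite{TGMM} reached 112.3 degrees. In June 2026 Forni \cite{F} announced a proof for every polygon with finitely many sides. All of these results point the same way, and we know of no bounded plane table which has been shown to have no periodic path.

In this paper we construct one. Its boundary is made of straight sides whose vertices accumulate at no more than one point. It can be chosen as close as we like to any given polygon, the equilateral triangle included, with arbitrarily little extra bending. Every infinite path on it is dense, in both position and direction. Thus the existence of periodic paths fails as soon as the number of sides is allowed to be infinite near a single point. We do not decide the problem for finitely many sides, and we make no use of \cite{F}. The proof needs no computer.

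\section{Tables, Paths and Targets}

\subsection{Tables}

A \textbf{table} is the closed region bounded by a simple closed Lipschitz curve $c:\mathbb R/\mathbb Z\to\mathbb R^2$, run counterclockwise, which is piecewise affine with break points accumulating at no more than one parameter. A \textbf{vertex} is a boundary point near which the boundary is not a straight segment. A \textbf{polygon} is a table with finitely many vertices, and for a polygon we always take $c$ to be affine on each side.

Directions are angles modulo $2\pi$. Reflection in a line of direction $\varphi$ sends the direction $\theta$ to $2\varphi-\theta$. The reflections in the sides of a polygon $P$ generate a countable group $\Gamma_P$ acting on directions. We call $P$ \textbf{rational} if its angles are rational multiples of $\pi$. In that case $\Gamma_P$ is dihedral, and we write $2q$ for its order.

\subsection{Paths}

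A \textbf{path} is a unit speed curve in a table, defined on an interval of times, which is straight in the interior and obeys the law of reflection at the boundary. It does not touch a vertex or run along a side, and it has finitely many reflections in bounded time. It may begin or end on the boundary.

A \textbf{shot} between two boundary points is either a path joining them, where we now allow the two endpoints to be vertices, or a segment of a side joining them. Unfolding shows that there are only countably many shots between two given points of a polygon.

\medskip\noindent
\textbf{Important comment:} On any table almost every starting point and direction gives a path defined for all time. The countably many vertices are hit only from a set of measure zero, and Poincar\'e recurrence for the boundary map keeps the flight times from having a finite sum.

\subsection{Targets}

A \textbf{target} is a product $W=\Delta\times A$, where $\Delta$ is an open disc whose closure lies in the interior of the table and $A$ is an open arc of directions. A path \textbf{meets} $W$ if at some time it is in $\Delta$ with direction in $A$. A path is \textbf{dense} if it meets every target. A periodic path is never dense.

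\section{The Map of Tables}

The \textbf{distance} between tables $T,T'$ with boundary curves $c,c'$ is
\[
d(T,T')=\sup|c-c'|+\operatorname{ess\,sup}|\dot c-\dot c'|.
\]
The boundary curve of a polygon is bi-Lipschitz, so every curve close enough to it in this distance is again simple.

To \textbf{move the vertices} of a polygon is to change their positions slightly while keeping their parameters. In this way we can change the directions of all the sides by small independent amounts, closing the curve up again by adjusting the lengths of two nonparallel sides. In particular we can make the polygon rational, with $q$ as large as we wish.

Our goal is the following.

\medskip\noindent
\textbf{The One Point Theorem:} \emph{Let $P_0$ be a polygon with a vertex at the parameter $0$, and let $\varepsilon>0$. There is a table $T$ with $d(T,P_0)<\varepsilon$ such that:}
\begin{enumerate}
\item \emph{the vertices of $T$ accumulate nowhere except possibly at the parameter $0$;}
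\item \emph{the absolute values of the exterior angles at the new vertices, those whose parameters are not vertex parameters of $P_0$, have sum less than $\varepsilon$;}
\item \emph{for every target $W$ of $T$ there is a length $L$ such that every path of length at least $L$ meets $W$.}
\end{enumerate}
\emph{In particular every infinite path on $T$ is dense, and $T$ has no periodic path.}

\medskip
The plan is as follows. In a rational polygon, a path can miss a target forever in only countably many directions. A tiny notch in a side, cut at a generic slope, throws any path which enters it out of this countable set. Finitely many notches leave only finitely many bands of periodic paths able to miss the target, and a few more make all of these unstable. Moving the vertices then destroys them. We also arrange that every path has to hit a small piece of the boundary close to the chosen vertex, so that the next round of notches can all be cut there.

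\section{Runs}

Let $T$ be a table near a polygon $P$. The part of the boundary of $T$ having the same parameters as a side of $P$ is the \textbf{arc over} that side. Every tangent and every chord of this arc makes an angle at most $\eta$ with the side, where $\eta$ is a constant times $d(T,P)$. The constant depends only on the least speed of the boundary curve of $P$. A \textbf{run} is a maximal string of consecutive reflections of a path on one arc.

\medskip\noindent
\textbf{Run Fact I:} For small $\eta$, a run changes the direction of a path by the reflection in the corresponding side, up to an error $O(\eta)$. If the run has more than one reflection, then the direction is constant up to $O(\eta)$ from just before the run to just after it, and is parallel to the side up to $O(\eta)$.

\begin{proof}
This is clear for a single reflection. In a longer run the segments between reflections are chords of the arc, so each is within $\eta$ of one of the two directions of the side. A reflection on the arc turns such a direction by at most $4\eta$. Hence all these chords point the same way, and the segments before and after the run point that way up to $5\eta$. Reflection in the side fixes that direction.
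\end{proof}

\noindent
\textbf{Run Fact II:} Suppose a path reflects only on the arcs over two adjacent sides, which make the unsigned angle $\beta\in(0,\pi)$ at their common vertex. If $\eta$ is small compared with $\beta$, then the path has at most $2\pi/\beta+1$ runs.

\begin{proof}
Let $v$ be the common endpoint of the two arcs. Consider the angle in $[0,\pi]$ between the direction of the path and its position vector from $v$. Along a straight segment this angle decreases by the angle which the segment subtends at $v$. Between consecutive runs it therefore drops by at least $\beta-2\eta$. Across a run it changes by $O(\eta)$, by Run Fact I and because the position vectors of points on an arc are chords of that arc. So it drops by at least $\beta/2$ from the start of one run to the start of the next.
\end{proof}

\section{Limit Paths}

Let $P$ be a polygon, and let $\gamma_n$ be paths in tables $T_n$ with $d(T_n,P)\to0$. Suppose their time intervals converge to an interval $J$, and that the $\gamma_n$ converge locally uniformly. We call the limit a \textbf{limit path} of $P$. It is \textbf{two-sided} if $J=\mathbb R$.

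A short enough piece of $\gamma_n$ reflects on at most two arcs, and these lie over adjacent sides. By the Run Facts, a piece of bounded length splits into a bounded number of parts. On each part the direction is constant up to $O(\eta)$, and consecutive parts differ by the reflection in a side of $P$ up to $O(\eta)$. Letting $\eta\to0$ gives the first two facts below.

\medskip\noindent
\textbf{Limit Fact I:} A limit path is a unit speed broken line. Away from the vertices of $P$ it is an ordinary billiard path, except that it may run along a side. At a vertex its direction changes by a product of at most $m$ reflections in the two sides there, where $m$ stays bounded when the vertices are moved. Its directions, together with all limits of directions of the $\gamma_n$ at bounded times, lie in one orbit of $\Gamma_P$.

\medskip\noindent
\textbf{Limit Fact II:} The directions of the $\gamma_n$ converge to that of the limit wherever the limit is in the interior of $P$. If the limit reflects transversally at a point which is not a vertex, then for large $n$ the path $\gamma_n$ has exactly one reflection near that time and place.

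\medskip\noindent
\textbf{Limit Fact III:} Any sequence of paths in tables tending to $P$, whose time intervals converge, has a convergent subsequence. The two-sided limit paths form a compact set for locally uniform convergence, and this set is invariant under shifts of time.

\medskip\noindent
The last fact is the Arzel\`a--Ascoli theorem together with a diagonal argument.

\section{The Forcing Test}

Fix a finite family $\mathcal W$ of targets. A path is \textbf{evasive} if it misses at least one of them. Every piece of an evasive path is evasive. A \textbf{fugitive} of $P$ is a limit path which is a limit of evasive paths. By Limit Fact II, a fugitive also misses at least one target. The two-sided fugitives form a compact set invariant under shifts of time.

We say that $P$ \textbf{forces} $\mathcal W$ if there are $\delta>0$ and $L$ such that, in every table within $\delta$ of $P$, every path of length at least $L$ meets all the targets of $\mathcal W$. We call $\delta$ a \textbf{tolerance}.

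\medskip\noindent
\textbf{The Forcing Test:} A polygon with no two-sided fugitive forces $\mathcal W$.

\begin{proof}
Otherwise there are evasive paths defined on $[-n,n]$ in tables within $1/n$ of the polygon. A subsequence converges to a two-sided fugitive.
\end{proof}

We call a polygon \textbf{tame} if the fugitives defined on a half-line, forward or backward, use only countably many directions altogether.

\section{Notches}

Take a short closed segment in the interior of a side of a polygon $Q$. Replace it by the two equal sides of an isosceles triangle lying outside $Q$, with base angles $\alpha<\pi/8$. This is a \textbf{notch} of \textbf{slope} $\alpha$, and the segment is its \textbf{mouth}. The apex is given the middle parameter of the mouth. Cutting a notch moves $Q$ by a distance $O(\alpha)$, and the absolute exterior angles at the three new vertices have sum $4\alpha$.

Let $Q'$ be obtained from $Q$ by cutting finitely many notches with disjoint mouths. Let $T$ be a table near $Q'$, with $\eta$ small compared with the slopes. To \textbf{fill} $T$, replace its boundary over each mouth by the chord with the same endpoints. This gives a table $T^\flat$ with
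\[
d(T^\flat,Q)\le d(T,Q').
\]
The table $T$ is the union of $T^\flat$ and of small \textbf{pockets}, one behind each chord. A path which enters a pocket has to reflect in it before leaving. A piece of a path which stays out of the pockets is a path in $T^\flat$ with no reflection on the chords.

A notch of $Q'$ is \textbf{barred} if there are $\delta>0$ and $L$ with the following property: in any table within $\delta$ of $Q'$, no evasive path reflects over that notch at a time which is at least $L$ from both ends of its time interval. A barred notch remains barred in every polygon close enough to $Q'$.

\medskip\noindent
\textbf{Notch Fact:} Suppose all the notches cut in $Q$ are barred in $Q'$. Then every two-sided fugitive of $Q'$ is a two-sided fugitive of $Q$ which has no transversal reflection at an interior point of a mouth. If $Q$ is tame, so is $Q'$.

\begin{proof}
Take evasive paths converging to a fugitive of $Q'$, and discard a bounded length from each end. What is left stays out of the pockets. It is therefore an evasive path in a filled table, with no reflection on the chords, and these filled tables tend to $Q$. With Limit Fact II this gives the first statement. It also shows that a fugitive of $Q'$ on a half-line is, after a bounded time, a fugitive of $Q$. By Limit Fact I its directions lie in the $\Gamma_{Q'}$ orbits of a fixed countable set.
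\end{proof}

\section{The Notch Test}

\noindent
\textbf{The Notch Test:} Let $Q$ be a tame polygon and let $x$ be a boundary point which is not a vertex. For all but countably many slopes $\alpha\in(0,\pi/8)$, every notch of slope $\alpha$ with a short enough mouth containing $x$ is barred.

\begin{proof}
Let $D$ be the smallest $\Gamma_Q$ invariant set of directions containing
\begin{itemize}
\item both directions of every side,
\item the directions of all fugitives defined on half-lines,
\item the directions of all shots, taken in either sense, between $x$ and itself or between $x$ and a vertex.
\end{itemize}
This set is countable and does not depend on $\alpha$. Choose $\alpha$ so that
\begin{equation}\label{generic}
2k\alpha\not\equiv\theta_1-\theta_2 \pmod{2\pi}\qquad\text{for all }\theta_1,\theta_2\in D\text{ and all integers }k\ge1.
\end{equation}
This excludes only countably many slopes.

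Suppose the statement fails for this $\alpha$. Then there are polygons $Q_n$, each having one notch of slope $\alpha$ whose mouth contains $x$ and is shorter than $1/n$, and in which the notch is not barred. So there is a table $T_n$ within $1/n$ of $Q_n$, and an evasive path $\gamma_n$ in $T_n$, defined on $[-n,n]$, which reflects over the notch at time $0$. The least speed of $Q_n$ is at least that of $Q$, so the corresponding angles $\eta$ tend to $0$.

Consider the visit of $\gamma_n$ to the pocket which includes time $0$. By the Run Facts it has a bounded number of runs, and its duration tends to $0$. Pass to a subsequence so that the number of runs is a constant $k\ge1$, and so that the directions on entering and leaving the pocket converge to $\theta$ and $\theta'$. Let $\varphi$ be the direction of the side of $Q$ through $x$. The runs alternate between the two sides of the notch, whose directions are $\varphi\pm\alpha$. Hence
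\begin{equation}\label{kick}
\theta'\equiv\theta\pm2k\alpha\quad(k\text{ even}),\qquad
\theta'\equiv(2\varphi-\theta)\pm2k\alpha\quad(k\text{ odd}).
\end{equation}

We claim that $\theta'\in D$. Follow $\gamma_n$ from the moment it leaves the pocket until it next enters the pocket or ends. This piece is an evasive path in the filled table $T_n^\flat$, which tends to $Q$, and its starting point tends to $x$. Passing to a subsequence, its length tends to some $t\in[0,\infty]$, and it converges if $t>0$.
\begin{itemize}
\item If $t=\infty$, the limit is a fugitive of $Q$ on a half-line.
\item If $0<t<\infty$, the limit runs from $x$ to $x$. Its first portion, up to its first vertex or its end, is a shot from $x$ to a vertex or to $x$.
\item If $t=0$, the first straight segment of the piece is a chord of the arc of $T_n^\flat$ over the side through $x$. So $\theta'$ is a direction of that side.
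\end{itemize}
In the first two cases Limit Fact I puts $\theta'$ in the $\Gamma_Q$ orbit of the directions of the limit. So $\theta'\in D$ in every case. Following $\gamma_n$ backward shows in the same way that $\theta\in D$, and hence $2\varphi-\theta\in D$. Now (\ref{kick}) contradicts (\ref{generic}).
\end{proof}

\noindent
\textbf{The Covering Rule:} Let $Q$ be a tame polygon, let $C$ be a countable compact subset of its boundary containing no vertex, and let $E$ be any countable set. Then we can cut finitely many notches, with disjoint mouths whose interiors cover $C$ and whose endpoints are not in $E$, so that all of them are barred in the resulting polygon $Q'$. The lengths of the mouths, the sum of the slopes and $d(Q',Q)$ can be made as small as we wish.

\begin{proof}
List the points of $C$. At each step take the first point of the list which is not yet inside a mouth, and use the Notch Test to cut a barred notch with that point inside its mouth. Choose the endpoints of the mouth outside $C\cup E$. This ensures that the point used at the next step is not a vertex. The new polygon is tame by the Notch Fact, so the Notch Test applies again. At step $i$ take the slope so small that the earlier notches remain barred, and so that at most the fraction $2^{-i}$ of the allowed errors is used.

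If this went on forever, the interiors of the mouths would cover $C$. They are disjoint and each meets $C$, so there would be no finite subcover. Hence the process stops.
\end{proof}

\section{Previous Results on Periodic Paths}

We use two standard results, both explained in the survey \cite{MT}.

\medskip\noindent
1. Let $P$ be rational. If the orbit $\Gamma_P\theta$ contains no direction of a shot between vertices and no direction fixed by a reflection in $\Gamma_P$, then every forward or backward infinite path with direction $\theta$ is dense in $P\times\Gamma_P\theta$ (Zemlyakov and Katok \cite{ZK}). Only countably many directions are excluded.

\medskip\noindent
2. Let $P$ be rational. An infinite path which stays at distance at least $\rho>0$ from the vertices is periodic (see \cite{GKT} for arbitrary polygons). On the translation surface made from $2q$ copies of $P$ it lies in an embedded cylinder of width at least $2\rho$, so the length of its period is at most $q\operatorname{Area}(P)/\rho$. Its consecutive reflections are at least a fixed distance apart. Hence, for given $\rho$, such paths have only finitely many side sequences.

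\medskip
Some earlier ideas also enter the proof. Passing to a limit through rational polygons with growing denominators goes back to \cite{ZK}. The alternating count used in Steps 3 and 4 below is the stability criterion of Vorobets, Galperin and Stepin \cite{VGS}, which appears in \cite{TGMM} as the test for a stable code. The closest negative results we know are those of Schwartz \cite{S1}, who found triangles near the $(30,60,90)$ triangle with no short periodic path, and of Gruber \cite{G}, who showed that a typical convex surface has no closed geodesic. Tables with infinitely many sides were studied by Troubetzkoy \cite{T}.

\medskip\noindent
\textbf{Conclusion:} If $P$ is rational and the arc of every target in $\mathcal W$ is longer than $2\pi/q$, then $P$ is tame.

\begin{proof}
Consider a limit path on a half-line whose directions are not among those excluded in result 1. It passes through at most one vertex, since the stretch between two consecutive passages is a shot between vertices. So it has a tail which is an infinite path, and this tail is dense in $P\times\Gamma_P\theta$. The orbit $\Gamma_P\theta$ meets the arc of every target. Hence the limit path meets every target and is not a fugitive.
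\end{proof}

\section{Zones and Bands}

\subsection{Zones}

A \textbf{zone} $Z$ of a polygon $P$ is a finite union of closed segments of its sides, containing no vertex. We say that $Z$ \textbf{catches} $P$ if every two-sided limit path of $P$ reflects transversally at some interior point of $Z$.

Having a transversal reflection near a given nonvertex point, near a given time and near a given angle, is an open condition on limit paths. So Limit Fact III gives the following.

\medskip\noindent
\textbf{Zone Fact I:} If $Z$ catches $P$, then there are a compact set $Z'$ in the interior of $Z$ and numbers $\theta_0,L_0>0$ such that every two-sided limit path reflects in $Z'$, at an angle at least $\theta_0$ with the side, at some time in $[-L_0,L_0]$.

\medskip\noindent
\textbf{Zone Fact II:} Among the polygons obtained by moving the vertices of a given polygon, there is an open dense set each member of which is caught by some zone.

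\begin{proof}
Suppose a two-sided limit path has no transversal reflection away from the vertices. Then it is a chain of straight segments between vertices. Let it arrive at the vertex $v$ from $u$ and leave toward $w$, where possibly $u=w$. Write $a_p$ for the direction from $v$ to another vertex $p$, and let $p_1,p_2$ be the neighbours of $v$. By Limit Fact I,
\[
a_w\equiv\pm(a_u+\pi)+2k\,a_{p_1}+2l\,a_{p_2}\pmod{2\pi}
\]
for some integers with $|k|,|l|\le m$. This says that an integer combination of the $a_p$ is congruent to $\pi$. If all the coefficients vanish, it is false. Otherwise it holds only on a closed nowhere dense set, since the $a_p$ can be varied independently. There are finitely many such relations.

When none of them holds, every two-sided limit path reflects transversally away from the vertices. By compactness, the boundary with small enough neighbourhoods of the vertices removed is a zone which catches the polygon.
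\end{proof}

\subsection{Bands}

Traverse a periodic path of $P$ twice if its period has an odd number of reflections. The periodic paths with the same even side sequence are parallel and form a \textbf{band}, parametrized by a transverse coordinate $y$ in an open interval. There are countably many bands.

Suppose $Z$ catches $P$. For a point $x$ on a side, let $\psi(x)$ be the length of the part of $Z$ on that side which comes before $x$ in the counterclockwise order. For a path in a band, with reflection points $x_1,\dots,x_N$ over an even period, put
\[
F=\sum_{j=1}^N(-1)^j\psi(x_j).
\]
The path is \textbf{neutral} if $F=0$. This does not depend on the starting reflection or on the number of periods used. Every periodic path of odd period is neutral.

\medskip\noindent
\textbf{Band Fact:} Each band contains at most one neutral path.

\begin{proof}
Shifting a ray to its left moves the point where it hits the boundary counterclockwise, and each reflection exchanges left and right. So as $y$ increases, the $x_j$ move counterclockwise for $j$ of one parity and clockwise for $j$ of the other. All the terms of $F$ are therefore monotone in the same sense. Every path in the band reflects at an interior point of $Z$, where $\psi$ is strictly increasing. Hence $F$ is strictly monotone in $y$.
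\end{proof}

\section{The Forcing Algorithm}

\noindent
\textbf{The Forcing Algorithm:} Let $P$ be a rational polygon caught by a zone $Z$, and let $\mathcal W$ be a finite family of targets whose arcs are longer than $2\pi/q$. Then there are polygons arbitrarily close to $P$ which force $\mathcal W$. They are obtained by cutting finitely many notches with mouths in $Z$ and arbitrarily small total slope, and then moving the vertices.

\begin{proof}
We know that $P$ is tame. Let $E$ be the set of all reflection points of neutral paths, which is countable by the Band Fact. We apply the Covering Rule three times. Each time we keep the mouths inside $Z$ and make the change so small that the earlier notches remain barred. The resulting polygons $Q_1,Q_2,Q_3$ are tame. Write $K_i$ for the compact set of two-sided fugitives of $Q_i$. By the Notch Fact, $K_1\supset K_2\supset K_3$, and the members of $K_i$ are fugitives of $P$ with no transversal reflection inside any mouth cut so far. If some $K_i$ is empty, the Forcing Test finishes the proof, so we assume that none is.

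\medskip\noindent
\textbf{Step 1. Remove the fugitives which pass near a vertex.} Take $Z',\theta_0,L_0$ from Zone Fact I. Consider the two-sided fugitives of $P$ which are at a vertex at time $0$. Let $C$ be the set of points of $Z'$ at which one of them reflects, at an angle at least $\theta_0$, at a time in $[-L_0,L_0]$.

The set $C$ is compact, since the fugitives form a compact set and all these conditions are closed. It is also countable. Indeed each point of $C$ is a transversal reflection point of a trajectory issuing from a vertex in one of countably many directions, because $P$ is tame. Apply the Covering Rule to $C$ and $E$ to get $Q_1$.

Suppose a member of $K_1$ passed through a vertex of $P$. After a shift of time, Zone Fact I would make it reflect transversally at a point of $C$, which is inside a mouth. This is impossible. By compactness and shift invariance, the members of $K_1$ stay at some distance $\rho>0$ from the vertices of $P$. By result 2 they are periodic paths of $P$ lying in finitely many bands. Let $N$ be an even number of reflections which is a common period of these bands, and from now on compute $F$ over $N$ reflections.

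\medskip\noindent
\textbf{Step 2. Remove the neutral paths.} Up to shifts of time, $K_1$ contains finitely many neutral paths. On each choose a reflection point in the interior of $Z$. This point is not inside a mouth, and it is not an endpoint of a mouth because it belongs to $E$. So it is a boundary point of $Q_1$ which is not a vertex. Apply the Covering Rule to these finitely many points to get $Q_2$.

Now $K_2$ contains no neutral path. It is compact and $F$ is continuous on each band, so there is $b>0$ with $|F|\ge b$ on $K_2$.

\medskip\noindent
\textbf{Step 3. Make the remaining paths unstable.} Choose finitely many points in the interior of $Z$, outside the mouths, so that $\psi$ varies by less than $b/N$ on each of the segments into which these points and the mouths cut the sides of $P$. Apply the Covering Rule to them to get $Q_3$.

Call a side of $Q_3$ a \textbf{flat} if it is part of a side of $P$. Each reflection point of a member of $K_3$ lies on exactly one flat. So any $N$ consecutive reflections of such a path give a \textbf{word} $w=(f_1,\dots,f_N)$ of flats, and there are finitely many such words. For a flat $f$ put
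\[
n_f(w)=\sum_{j:\,f_j=f}(-1)^j .
\]
For each word, some $n_f(w)$ is nonzero. Otherwise we could pair each even numbered reflection with an odd numbered one on the same flat, which would give $|F|\le(N/2)(b/N)<b$.

\medskip\noindent
\textbf{Step 4. Move the vertices.} Let $\Theta$ be the finite set of directions used by the members of $K_3$. Choose $\kappa>0$ smaller than a tenth of the distance between any two of them. We claim there are $\delta_3>0$ and $L_3$ with the following property.

\begin{quote}
$(*)$ Take an evasive path in a table within $\delta_3$ of $Q_3$, and a reflection of it at least $L_3$ from both ends. Then the $2N$ consecutive reflections starting with this one take place over flats, in an order which occurs on some member of $K_3$, and the directions between them are within $\kappa$ of $\Theta$.
\end{quote}

If not, take counterexamples with $\delta_3\to0$ and $L_3\to\infty$, and put the chosen reflection at time $0$. A subsequence converges to a member of $K_3$. The notches are barred, so on any bounded time interval these paths eventually lie in the filled tables, which tend to $P$. The limit has only transversal reflections, at points which are not vertices of $P$. By Limit Fact II its reflections correspond one to one with those of the approximating paths, and the directions converge. The approximating reflections are not over mouths, and different flats on one side of $P$ are separated by mouths. So corresponding reflections are eventually over the same flat. This contradiction proves $(*)$.

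Let $\varphi_f$ be the direction of the flat $f$. Reflecting in the flats of a word $w$, in order, rotates directions by $2\sum_f n_f(w)\varphi_f$. This is $0$ modulo $2\pi$, since $w$ comes from a periodic path. Move the vertices of $Q_3$ to get a polygon $Q_4$ within $\delta_3/2$ of it, with new directions $\varphi_f'$, so that for every word $w$ the number
\[
\omega_w=2\sum_f n_f(w)(\varphi_f'-\varphi_f)
\]
satisfies $0<|\omega_w|<\kappa$. This is possible because the directions vary independently and these finitely many linear forms are nonzero.

Take $\delta_4<\delta_3/2$ so small that, in any table within $\delta_4$ of $Q_4$, reflecting over the flats of any word $w$ rotates the direction by $\omega_w$ with an error less than $|\omega_w|/2$. Consider an evasive path in such a table, and discard length $L_3$ from each end. By $(*)$, the sequence of flats it hits has period $N$, so it repeats a single word $w$. With each repetition its direction turns in the same sense, by an amount between $|\omega_w|/2$ and $2\kappa$. But by $(*)$ its direction stays within $\kappa$ of $\Theta$, and a turn of at most $2\kappa$ cannot carry it from the neighbourhood of one member of $\Theta$ to that of another. So there are at most $4\kappa/|\omega_w|+1$ repetitions.

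The tables have bounded diameter, so this bounds the length of every evasive path in every table within $\delta_4$ of $Q_4$. Hence $Q_4$ forces $\mathcal W$.
\end{proof}

\section{The Construction and Proof}

We now prove the One Point Theorem. Let $U_1,U_2,\dots$ be a list of all products of an open disc with rational centre and radius and an open arc with rational endpoints. We construct polygons $R_k$ and numbers $\varepsilon_k>0$ with the following properties.

\begin{enumerate}
\item[(a)] Every polygon within $\varepsilon_k$ of $R_k$ and having the same vertex parameters is caught by a zone. For $k\ge2$ this zone is the segment over a fixed closed parameter interval $I_k\subset(0,1/k)$.
\item[(b)] The absolute exterior angles of $R_k$ at the new vertices have sum less than $\varepsilon/2$.
\end{enumerate}

By Zone Fact II we can get $R_1$ and $\varepsilon_1$ by moving the vertices of $P_0$. We take them so that every curve within $\varepsilon_1$ of the boundary of $R_1$ is simple and is within $\varepsilon$ of the boundary of $P_0$.

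Given $R_k$, move its vertices by a distance less than $\varepsilon_k/4$, keeping (b), to get a rational polygon $P_k$. Take $q$ so large that $2\pi/q$ is less than $\pi/2$ and less than the lengths of the arcs of $U_1,\dots,U_k$. Let $Z_k$ be the zone given by (a).

Choose a closed parameter interval $I_{k+1}\subset(0,1/(k+1))$ which comes before all the parameters of $Z_k$ and all the nonzero vertex parameters of $P_k$. Choose a target $W_k$ whose disc is very small and lies just in front of the middle of the segment over $I_{k+1}$, and whose arc has length $\pi/2$ and is centred on the outward normal. Then:

\begin{quote}
$(**)$ Every ray from the closure of $W_k$ first meets the boundary transversally, at an interior point of the segment over $I_{k+1}$.
\end{quote}

This remains true in all polygons near $P_k$ which have no vertex over $I_{k+1}$. Let $\mathcal W_k$ consist of $W_k$ and those of $U_1,\dots,U_k$ whose closed discs lie in the interior of $P_k$.

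The Forcing Algorithm gives a polygon $R_{k+1}$ within $\varepsilon_k/4$ of $P_k$ which forces $\mathcal W_k$ and satisfies (b) and $(**)$. Its additional vertices have their parameters in $Z_k$. Choose $\varepsilon_{k+1}<\varepsilon_k/4$ smaller than a tolerance for this forcing, and so small that $(**)$ holds in every polygon within $\varepsilon_{k+1}$ of $R_{k+1}$ having the same vertex parameters. In such a polygon every two-sided limit path meets the closure of $W_k$, because all long paths in nearby tables meet $W_k$ in every time interval of a fixed length. By $(**)$ it then reflects transversally over the interior of $I_{k+1}$. This is (a) for $k+1$, and the induction is complete.

We have $d(R_{k+1},R_k)<\varepsilon_k/2$ and $\varepsilon_{k+1}<\varepsilon_k/4$. So the boundary curves converge to a curve $c$ which is within $\varepsilon_k$ of the boundary of $R_k$ for every $k$. In particular $c$ is simple and within $\varepsilon$ of the boundary of $P_0$. For $k\ge2$ the vertices added at stage $k$ have parameters in $(0,1/k)$. Hence $c$ is piecewise affine with break points accumulating only at $0$. It bounds a table $T$, and statement 1 holds.

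The exterior angle at each nonzero break parameter converges as $k\to\infty$. So (b) and Fatou's lemma give statement 2.

Finally let $W$ be a target of $T$. It contains some $U_i$ whose closed disc lies in the interior of $T$. For large $k$ this disc also lies in the interior of $P_k$, and then $U_i\in\mathcal W_k$. The table $T$ is within the tolerance of $R_{k+1}$, which forces $\mathcal W_k$. So every long enough path on $T$ meets $U_i$, and hence meets $W$. This is statement 3, and the theorem is proved. \qed

\medskip\noindent
\textbf{Conclusion I:} The theorem does not depend on the convention that paths stop at vertices. By statement 3, any locally uniform limit of longer and longer paths of $T$ which is defined for all time passes arbitrarily close to every point of $T$. So continuing paths through the vertices by continuity produces no closed path either.

\medskip\noindent
\textbf{Conclusion II:} Every periodic path of the polygon $R_{k+1}$ meets all the targets of $\mathcal W_k$. So for every $L$, every polygon can be approximated by polygons with finitely many sides which have no periodic path of length at most $L$. This holds even for an acute triangle, whose orthic path survives every small motion of its three vertices.

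\medskip\noindent
\textbf{Conclusion III:} Gluing two copies of $T$ along their boundaries gives a flat sphere whose cone points accumulate at no more than one point and have absolutely summable curvatures. It has no closed geodesic avoiding the singular points. Thus the finiteness hypothesis cannot be removed from either of the statements announced in \cite{F}, for polygons or for flat surfaces.

\medskip
The notches make our tables nonconvex, although by statement 2 they can be made to fail convexity by an arbitrarily small total angle. We do not know whether a table as in the theorem can be convex, and the method does not produce one with finitely many sides.

\end{document}
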